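\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{frem}[lemma]{Final remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Mx}{\operatorname{Max}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1 $\boldsymbol{\Rightarrow}$ #2.}\ }

\title{Weak cotype and summing properties: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Junge proved that three properties of a complex Banach space are equivalent for $2\le q<\infty$: its $n$-dimensional subspaces have $1$-summing constants $O(n^{1-1/q})$; it has weak cotype $q$; its endomorphisms that factor through $\ell_\infty$ have eigenvalues $O(n^{-1/q})$. We give a short, self-contained proof, which includes the version for general growth rates and the estimates by iterated logarithms. The selection and regrouping lemmas of Talagrand, on which the original proof rests, are replaced by one inequality for blocks of a Rademacher sum. It follows from a random cyclic shift and symmetrization. No concentration of measure and no factorization theory is needed.
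\end{abstract}

\section*{Introduction}

Every infinite dimensional Banach space contains a series which converges unconditionally but not absolutely \cite{DR}. On a finite dimensional subspace $E$ the gap between the two notions is measured by $\pi_1(Id_E)$, which is, up to a factor $2$, the best constant $c$ in
\[
\sum_i\|x_i\|\le c\max_{\eps_i=\pm1}\Big\|\sum_i\eps_ix_i\Big\|,\qquad x_i\in E .
\]
Junge \cite{J} characterized the spaces in which this constant grows at most like a given power of $\dim E$. We write $L(t)=\max\{1,\log_2t\}$, and $L^{(l)}$ for the $l$-th iterate of $L$.

\begin{itheorem}[Junge]\label{main}
Let $2\le q<\infty$ and fix $0<\rho\le\frac12$. For a complex Banach space $X$ the following are equivalent, each with its own constant $c$.
\begin{enumerate}
\item[i)] Every finite family in an $n$-dimensional subspace of $X$ satisfies
\[ \sum_i\|x_i\|\le c\,n^{1-1/q}\max_{\eps_i=\pm1}\Big\|\sum_i\eps_ix_i\Big\| . \]
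\item[ii)] If $x_1,\dots,x_n$ have norm at least $\rho$ and $\sum_i|x^*(x_i)|^2\le\|x^*\|^2$ for all $x^*\in X^*$, then $n^{1/q}\le c\,\E\|\sum_i\eps_ix_i\|$.
\item[ii$'$)] $X$ has weak cotype $q$.
\item[iii)] For all $R:X\to\ell_\infty$ and $S:\ell_\infty\to X$, the eigenvalues of $SR$ satisfy
\[ \sup_n n^{1/q}|\lambda_n(SR)|\le c\,\|S\|\,\|R\| . \]
\end{enumerate}
If these conditions hold and $q>2$, there is a constant $C$ such that
\begin{equation}\label{log}
\Big(\sum_i\|x_i\|^q\Big)^{1/q}\le C^{1+l}\,L^{(l)}\big((1+\log_2n)^{1/q}\big)\ \E\Big\|\sum_i\eps_ix_i\Big\|
\end{equation}
for all $n,l$ and all finite families in an $n$-dimensional subspace of $X$. For $q=2$ the same is true with the maximum over signs in place of the expectation.
\end{itheorem}

The threshold $\rho$ and the constant in ii) have to be kept apart, as they are in \cite[Theorem~1.1]{J}; the introduction of \cite{J} uses one letter for both.

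At the level of critical exponents, the link between summing properties and cotype is due to Maurey and Pisier \cite{MP}. Talagrand settled the case of a fixed exponent.

\begin{itheorem}[Talagrand \cite{TAL,TA}]
For $2<q<\infty$, a Banach space has cotype $q$ if and only if its identity is $(q,1)$-summing. This fails for $q=2$.
\end{itheorem}

We shall not use this result. The difficult part of Theorem~\ref{main} is the passage from i) to ii). Junge's proof, the only earlier one that we know, imports two lemmas from Talagrand's concentration argument \cite[Lemmas 4.2 and 4.3]{TAL}. One selects small sets of vectors with a large average. The other regroups such sets, and is applied a bounded number of times. We keep the idea of building up blocks in a bounded number of rounds, and Junge's choice of their sizes. Our observation is that selection and regrouping become the same elementary operation if one follows the \emph{mean} over the blocks. Let $\mu(m)$ be the largest mean of the Rademacher averages of $m$ disjoint blocks of a family as in ii). Then i) implies
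\[
k^{1/q}\mu(km)\le c\,\big(2\mu(m)+\sqrt{k/m}\,\big).
\]
To see this, one arranges $km$ blocks in $k$ rows, rotates each row at random and merges the columns (Lemma~\ref{merge}). The only tool is a symmetrization inequality going back to Gin\'e and Zinn \cite{GZ}. Its use for selecting vectors in a Banach space is familiar from Talagrand's work, see for instance \cite{TAM}.

The other implications follow the plan of \cite{J}, with direct arguments in place of the theory of operator ideals. We do not need the Maurey--Pisier theorem, Maurey's theorem on summing operators on $\ell_\infty$, Weyl numbers, or the results of Defant and Junge used in \cite{J}. Section~1 proves the equivalences, for general growth rates. Section~2 obtains \eqref{log} from Junge's dyadic recursion, without constructing his optimal sequence spaces. All numbered references to \cite{J}, and all comparisons with it, concern the arXiv text.

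\section*{Preliminaries}

Spaces are complex and nonzero. The letter $C$ denotes constants which may depend on the fixed parameters and on the constants in the hypotheses, but not on vectors, operators or dimensions. The $\eps_i$ are independent random signs. For a family $x=(x_i)_{i\le n}$ in $X$ put
\[
\Av(x)=\E\Big\|\sum_i\eps_ix_i\Big\|,\qquad
\Mx(x)=\max_{\pm}\Big\|\sum_i\pm x_i\Big\|=\sup_{\|x^*\|\le1}\sum_i|\operatorname{Re}x^*(x_i)| .
\]
By convexity, neither quantity increases when we pass to a subfamily, and each grows by a factor at most $2$ when the $x_i$ are multiplied by scalars of modulus at most $1$. The operator $u_x:\ell_2^n\to X$, $e_i\mapsto x_i$, has norm $\sup_{\|x^*\|\le1}(\sum_i|x^*(x_i)|^2)^{1/2}$.

Let $\gamma=(\gamma_i)$ be a standard complex gaussian vector, so that $\mathbb P(|\gamma_i|^2>t)=e^{-t}$. For $u:\ell_2^n\to X$ put $\ell(u)=\E\|u\gamma\|$. Using real variables or second moments would change this only by a universal factor \cite[Corollary 3.2]{LT}. By unitary invariance, and conditioning on the signs of the $\operatorname{Re}\gamma_i$,
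\begin{equation}\label{rg}
\Av\big((uw_i)_i\big)\le\sqrt\pi\,\ell(u)\qquad\text{for every orthonormal system }(w_i).
\end{equation}
For $k\le n$, the approximation number $a_k(u)=\inf\{\|u-v\|:\operatorname{rank}v<k\}$ is the minimum of $\|uQ\|$ over the orthogonal projections $Q$ with kernel of dimension $k-1$. Given a sequence $g$, the space $X$ has \emph{weak cotype $g$} if $g(k)a_k(u)\le c\,\ell(u)$ for all $n$, $k$ and $u$. \emph{Weak cotype $q$} is the case $g(k)=k^{1/q}$. Eigenvalues are listed by non-increasing modulus, with algebraic multiplicity, and the list is completed by zeros.

The Gin\'e--Zinn inequality states that independent symmetric random vectors $Z_1,\dots,Z_k$, here with finitely many values, satisfy
\begin{equation}\label{gz}
\E\Mx(Z_1,\dots,Z_k)\le2\,\E\Big\|\sum_aZ_a\Big\|+\sup_{\|x^*\|\le1}\sum_a\E|x^*(Z_a)| .
\end{equation}
We recall the proof. Let $f$ run over the real parts of functionals of norm at most $1$, and take an independent copy $(Z_a')$ and independent signs. Then
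\begin{align*}
\E\sup_f\sum_a\big(|f(Z_a)|-\E|f(Z_a)|\big)
&\le\E\sup_f\sum_a\eps_a\big(|f(Z_a)|-|f(Z_a')|\big)\\
&\le2\,\E\sup_f\sum_a\eps_a|f(Z_a)|
\le2\,\E\sup_f\sum_a\eps_af(Z_a),
\end{align*}
and the last term is $2\,\E\|\sum_aZ_a\|$. The last inequality is the comparison principle of \cite[Theorem 4.12]{LT}. One removes the absolute values one at a time, keeping the other signs fixed, by noting that for suprema over a bounded set of pairs $(s,t)\in\mathbb R^2$
\[
\sup(s+|t|)+\sup(s'-|t'|)\le\sup\big(s+s'+|t-t'|\big)=\sup(s+t)+\sup(s'-t') .
\]

\section{Proof of the main theorem}

Let $g$ be a non-decreasing sequence with $g(1)=1$. We assume that there are constants $d,K$ and an integer $r\ge2$ such that for all $n$
\begin{enumerate}
\item[S)] $g(2n)\le d\,g(n)$ \ and \ $\sum_{k\le n}1/g(k)\le Kn/g(n)$;
\item[L)] $n^{1/r}\le Kg(n)$;
\item[M)] $g(n^{2r})\le Kg(n^r)g(n)^r$.
\end{enumerate}
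The sequence $n^{1/q}$ satisfies these conditions with $d=K=2$ and $r=\lceil q\rceil$. So does every sequence admitted in \cite[Theorem 1.1]{J}, with $d=2S_2$ in the notation of that paper, and the threshold used there is smaller than $1/d$.

\begin{theorem}\label{general}
Fix $0<\rho\le1/d$. The following are equivalent, each with its own constant.
\begin{enumerate}
\item[i)] $\sum_i\|x_i\|\le c\frac{n}{g(n)}\Mx(x)$ for every finite family in an $n$-dimensional subspace of $X$.
\item[i$'$)] $\sum_i\|x_i\|\le H\frac{n}{g(n)}\Mx(x)$ for every family of $n$ vectors in $X$.
\item[ii)] $g(n)\le c\Av(x)$ for every family of $n$ vectors with $\|u_x\|\le1$ and $\min_i\|x_i\|\ge\rho$.
\item[ii$'$)] $X$ has weak cotype $g$.
\item[iii)] $\sup_ng(n)|\lambda_n(SR)|\le c\,\|S\|\,\|R\|$ for all $R:X\to\ell_\infty$ and $S:\ell_\infty\to X$.
\end{enumerate}
\end{theorem}

Two lemmas prepare the eigenvalue estimate. Their content is classical, and we give direct proofs. In the first, a) is a variant of the Weyl inequality of Pietsch \cite{PII}, and b) is the known passage from weak cotype to cotype for vectors of equal norm, compare \cite{MAS}.

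\begin{lemma}\label{linear}
a) For every operator $T$ on an $n$-dimensional space $E$ there is $u:\ell_2^n\to E$ with $\|u\|\le1$ and
\[ |\det T|^{1/n}\le\frac{2e}{n}\sum_{k\le n}a_k(Tu). \]
b) If $X$ has weak cotype $p>2$, then $\sum_{i\le n}\|x_i\|\le Cn^{1-1/p}\ell(u_x)$ for all $x_1,\dots,x_n\in X$.
\end{lemma}

\begin{proof}
Given an operator $w$ on $\ell_2^n$ with values in a Banach space, take projections $Q_k$ as above with $\|wQ_k\|=a_k(w)$. For $0<\alpha\le1$ let $D=\sum_{k\le n}k^{\alpha-1}Q_k$, with eigenvalues $\delta_1\le\dots\le\delta_n$. If $P$ is the orthogonal projection onto the first $j$ eigenvectors, then $\tr(PQ_k)\ge\max\{0,j-k+1\}$, so $j\delta_j\ge\tr(PD)\ge j^{\alpha-1}j^2/2$. Thus
\[
\delta_j\ge j^\alpha/2\qquad\text{and}\qquad\|wD\|\le\sum_{k\le n}k^{\alpha-1}a_k(w).
\]

a) Fix a basis of $E$ and let $u$ maximize $|\det u|$ subject to $\|u\|\le1$. Take $w=Tu$ and $\alpha=1$. Maximality gives $|\det(TuD)|\le\|TuD\|^n|\det u|$, and $\det D\ge n!/2^n\ge(n/2e)^n$.

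b) Take $w=u_x$ and $1/p<\alpha<1/2$. Then $\|wD\|\le Cn^{\alpha-1/p}\ell(u_x)$, and
\[
\sum_i\|x_i\|\le\|wD\|\sum_i\|D^{-1}e_i\|_2\le\|wD\|\Big(n\sum_j\delta_j^{-2}\Big)^{1/2}\le Cn^{1-\alpha}\|wD\| .\qedhere
\]
\end{proof}

The second lemma is usually deduced from results of Maurey and Pisier \cite{MP}. A related splitting into disjoint, identically distributed pieces occurs in \cite[Proposition 9.14]{LT}.

\begin{lemma}\label{gauss}
Let $\theta>0$, and let $Y$ be a Banach space in which $\frac1k\sum_{j\le k}\|y_j\|\le Ak^{-\theta}\Mx(y)$ for all $k$ and all $y_1,\dots,y_k$. Then, for all $v:\ell_2^n\to\ell_\infty$ and $S:\ell_\infty\to Y$,
\[ \ell(Sv)\le\Big(1+A\sum_{k\ge1}k^{-1-\theta}\Big)\|S\|\,\|v\| . \]
\end{lemma}

\begin{proof}
Approximating the $ve_j$ by sequences with finitely many values, we may replace $\ell_\infty$ by $\ell_\infty^N$. Assume $\|S\|=\|v\|=1$, put $\xi=v\gamma$, and discard the coordinates which vanish identically. Each $\xi_i$ is distributed as $c_i\gamma_1$ with $0<c_i\le1$. Put
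\[
U_i=1-\exp(-|\xi_i|^2/c_i^2),\qquad h_i=h_i(\xi)=\frac{\xi_i}{1+|\xi_i|^2/c_i^2}.
\]
Then $\|h\|_\infty\le1$ and, with coordinatewise products, the series for $-\log(1-U_i)$ gives
\[
\xi=h+\sum_{k\ge1}\frac1k\,hU^k .
\]
It remains to show $\E\|S(hU^k)\|\le Ak^{-\theta}$. Let $\xi^0=\xi,\xi^1,\dots,\xi^k$ be independent copies. Let $f^j$ agree with $h(\xi^j)$ at the coordinates $i$ where $|\xi_i^j|$ is strictly the largest of $|\xi^0_i|,\dots,|\xi^k_i|$, and vanish elsewhere. The $f^j$ have disjoint supports, so $\Mx(Sf^0,\dots,Sf^k)\le1$. They are identically distributed, so the hypothesis gives $\E\|Sf^0\|\le A(k+1)^{-\theta}$. Finally $\E(f^0\mid\xi)=hU^k$, and Jensen's inequality applies.
\end{proof}

We now go around the cycle of implications, leaving the main one to the end.

\step{ii)}{ii$'$)} Let $0\ne u:\ell_2^N\to X$. As in the lemmas of Dvoretzky--Rogers and Lewis, choose an orthonormal basis $(w_k)$ successively, so that $s_k=\|uw_k\|$ is the norm of $u$ on $\{w_1,\dots,w_{k-1}\}^\perp$. Then $(s_k)$ is non-increasing and $a_k(u)\le s_k$. Let $n$ maximize $g(n)s_n$, and put $m=\lceil n/2\rceil$. Since $g(n)\le d\,g(m)$, maximality gives $s_m\le d\,s_n$. Hence ii) applies to the $m$ vectors $uw_i/s_m$, $m\le i\le2m-1$. With \eqref{rg} we obtain, for every $k$,
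\[
g(k)a_k(u)\le g(n)s_n\le d\,g(m)s_m\le d\,c\sqrt\pi\,\ell(u).
\]

\step{ii$'$)}{iii)} By L), Lemma~\ref{linear}\,b) applies with $p=2r$. By the symmetry of the $\gamma_i$,
\[
\ell(u_x)\le2\,\E\max_{i\le n}|\gamma_i|\ \Av(x)\le C\sqrt{\log(2n)}\,\Av(x).
\]
So with $\theta=1/(4r)$ there is a constant $A$ such that
\begin{equation}\label{finite}
\frac1n\sum_{i\le n}\|x_i\|\le An^{-\theta}\Av(x)\qquad\text{for all }x_1,\dots,x_n\in X .
\end{equation}
In particular Lemma~\ref{gauss} applies to $X$. Any $n$ nonzero eigenvalues $\lambda_1,\dots,\lambda_n$ of $T=SR$, repeated at most according to multiplicity, are the eigenvalues of $T$ on some invariant subspace $E$ of dimension $n$. With $u$ from Lemma~\ref{linear}\,a), and using S),
\[
\min_{k\le n}|\lambda_k|\le|\det(T|_E)|^{1/n}\le\frac{2e}n\sum_{k\le n}\frac{c\,\ell(SRu)}{g(k)}\le\frac{C\,\|S\|\,\|R\|}{g(n)} .
\]
This shows that the eigenvalues can be arranged by non-increasing modulus, and proves iii).

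\step{iii)}{i)} This is the trace argument of \cite{J}. Let $x_1,\dots,x_N$ lie in an $n$-dimensional subspace, and let $x_i^*$ be norming functionals. Define $Rz=(x_1^*(z),\dots,x_N^*(z),0,\dots)$ and $S\alpha=\sum_{i\le N}\alpha_ix_i$. Then $\|R\|\le1$, $\|S\|\le2\Mx(x)$ and $\operatorname{rank}SR\le n$. By S),
\[
\sum_i\|x_i\|=\tr(SR)\le\sum_{k\le n}|\lambda_k(SR)|\le2cK\frac n{g(n)}\Mx(x).
\]

\step{i)}{i$'$)} The span of $n$ vectors has dimension $m\le n$, and $m/g(m)\le Kn/g(n)$ by S).

\medskip
For the rest of this section assume i$'$), and fix $x_1,\dots,x_n$ with $\|u_x\|\le1$ and $\|x_i\|\ge\rho$. Write $W_B=\sum_{i\in B}\eps_ix_i$ and
\[
\mu(m)=\max\Big\{\frac1m\sum_{j=1}^m\E\|W_{B_j}\|\ :\ B_1,\dots,B_m\subset\{1,\dots,n\}\text{ disjoint, possibly empty}\Big\}.
\]
Then $\mu(1)=\Av(x)$, and singletons show that $\mu(m)\ge\rho$ for $m\le n$.

\begin{lemma}\label{merge}
For all positive integers $k$ and $m$,
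\[ g(k)\,\mu(km)\le H\big(2\mu(m)+\sqrt{k/m}\,\big). \]
\end{lemma}

\begin{proof}
Take $km$ sets attaining $\mu(km)$, and label them $B_{a,b}$ with $1\le a\le k$ and $b\in\mathbb Z/m\mathbb Z$. Let $t_1,\dots,t_k$ be uniform on $\mathbb Z/m\mathbb Z$, independent of each other and of the signs. The vectors $Z_a=W_{B_{a,t_a}}$ are independent and symmetric. By i$'$),
\[
g(k)\,\mu(km)=\frac{g(k)}k\sum_a\E\|Z_a\|\le H\,\E\Mx(Z_1,\dots,Z_k).
\]
We estimate the two terms in \eqref{gz}. The $m$ random sets $I_b=\bigcup_aB_{a,t_a+b}$ are disjoint and identically distributed, and $\sum_aZ_a=W_{I_0}$. Therefore
\[
\E\Big\|\sum_aZ_a\Big\|=\E_t\,\frac1m\sum_b\E_\eps\|W_{I_b}\|\le\mu(m).
\]
If $\|x^*\|\le1$, then $\sum_a\E|x^*(Z_a)|^2\le\frac1m\sum_i|x^*(x_i)|^2\le\frac1m$. By the Cauchy--Schwarz inequality, $\sum_a\E|x^*(Z_a)|\le\sqrt{k/m}$.
\end{proof}

\step{i$'$)}{ii)} Put $k=\lfloor n^{1/(2r)}\rfloor$ and $\beta=2H/g(k)$. By L), $\beta^r\le(2HK)^r/k$ and $g(k^r)\ge k/K$. Hence there is $n_0=n_0(H,K,r,\rho)$ such that for $n\ge n_0$
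\[
\beta\le\tfrac12,\qquad\beta^r\sqrt k\le1,\qquad\rho\,g(k^r)\ge6H .
\]
For $n<n_0$ the trivial bound $\Av(x)\ge\rho$ suffices, so let $n\ge n_0$. Lemma~\ref{merge} with $m=1,k,\dots,k^{r-1}$ gives
\[
\mu(k^r)\le\beta^r\mu(1)+\tfrac12\big(\beta^r\sqrt k+\beta^{r-1}+\dots+\beta\big)\le\beta^r\Av(x)+1 .
\]
One more application, with both parameters equal to $k^r$, gives
\[
\rho\,g(k^r)\le g(k^r)\,\mu(k^{2r})\le H\big(2\mu(k^r)+1\big)\le2H\beta^r\Av(x)+3H .
\]
The term $3H$ is at most half of the left side. Since $n\le2^{2r}k^{2r}$, conditions S) and M) yield
\[
g(n)\le d^{2r}K\,g(k^r)g(k)^r\le2d^{2r}K\rho^{-1}(2H)^{r+1}\Av(x).
\]
This completes the proof of Theorem~\ref{general}, and of the equivalences in Theorem~\ref{main}.\qed

\section{Summing and cotype constants with few vectors}

Suppose that $X$ satisfies the conditions of Theorem~\ref{main}. Put $\Phi=\Av$ if $q>2$, and $\Phi=\Mx$ if $q=2$. We first check that there is a constant $M\ge1$ with
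\begin{equation}\label{equal}
\sum_{i\le n}\|x_i\|\le Mn^{1-1/q}\,\Phi(x)\qquad\text{for all }x_1,\dots,x_n\in X .
\end{equation}
For $q=2$ this is i$'$). For $q>2$ it follows from Lemma~\ref{linear}\,b) and the Maurey--Pisier inequality $\ell(u_x)\le C\Av(x)$, which is contained in Lemma~\ref{gauss}. Indeed, \eqref{finite} passes by integration to $Y=L_1(\{\pm1\}^n;X)$, with the same constants. The operator $S:\ell_\infty\to Y$, $S\alpha=\sum_{i\le n}\alpha_i\eps_ix_i$, has norm at most $2\Av(x)$, and $\ell(Sv)=\ell(u_x)$ for the inclusion $v:\ell_2^n\to\ell_\infty$.

For real $t\ge1$, let $\kappa(t)$ be the least constant such that $(\sum_i\|x_i\|^q)^{1/q}\le\kappa(t)\Phi(x)$ for all families of at most $t$ vectors. This function is non-decreasing. Since $\|x_i\|\le\Phi(x)$, we have $1\le\kappa(t)\le t$ and $\kappa(t+1)\le\kappa(t)+1\le2\kappa(t)$. The following recursion is the one in the proof of \cite[Proposition 2.4]{J}, applied directly to vectors.

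\begin{prop}\label{rec}
$\kappa(t)\le4M\,\kappa(L(t))$ for all $t\ge1$.
\end{prop}

\begin{proof}
Let $\|x_1\|\ge\dots\ge\|x_m\|$ with $m\le t$. For $0\le j\le\log_2m$ let $x^j$ be the subfamily indexed by $B_j=\{i:2^{j-1}<i\le2^j\}$. Since $|B_j|\ge2^{j-1}$, \eqref{equal} gives
\[
\sum_i\|x_i\|^q\le\sum_j2^j\|x_{2^j}\|^q\le2M^q\sum_j\Phi(x^j)^q .
\]
Apply the definition of $\kappa$ to the vectors $\sum_{i\in B_j}\eps_ix_i$, of which there are at most $1+L(t)$. If $\Phi=\Mx$, choose the signs to maximize each of their norms. If $\Phi=\Av$, average over the signs and use the convexity of the $\ell_q$ norm. In both cases
\[
\Big(\sum_j\Phi(x^j)^q\Big)^{1/q}\le\kappa(1+L(t))\,\Phi(x)\le2\kappa(L(t))\,\Phi(x).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $x$ be a finite family in an $n$-dimensional subspace $E$, ordered by non-increasing norm. We first reduce to polynomially many vectors. An Auerbach basis provides $n$ functionals $z_j^*$ of norm one with $\|z\|\le\sum_j|z_j^*(z)|$ on $E$. Hence
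\[
k\|x_k\|\le n\sup_{\|x^*\|\le1}\sum_{i\le k}|x^*(x_i)| .
\]
The supremum is at most $2\Mx(x)$. By the inequalities of Cauchy--Schwarz and Khintchine it is also at most $C\sqrt k\Av(x)$. So $\|x_k\|\le Cnk^{-\eta}\Phi(x)$, where $\eta=1$ if $q=2$ and $\eta=\frac12$ if $q>2$. In both cases $\eta q>1$. Fix an integer $b\ge q/(\eta q-1)$. Then $\sum_{k>n^b}\|x_k\|^q\le C\,\Phi(x)^q$, and therefore
\[
\Big(\sum_k\|x_k\|^q\Big)^{1/q}\le C\,\kappa(n^b)\,\Phi(x).
\]
There is $l_0=l_0(q)$ such that $L^{(l_0)}(n^b)\le(1+\log_2n)^{1/q}$ for all $n$. Indeed, two iterations suffice for large $n$, and for each remaining $n$ the iterates eventually equal $1$. Using Proposition~\ref{rec} $l_0+l$ times, and then $\kappa(t)\le t$, we get
\[
\kappa(n^b)\le(4M)^{l_0+l}\,L^{(l)}\big((1+\log_2n)^{1/q}\big).
\]
This proves \eqref{log} and its counterpart for $q=2$.
\end{proof}

\begin{frem}
For $g(k)=k^{1/q}$, Lemma~\ref{merge} also allows the number of blocks to be squared in each round. Take $\rho=\frac12$, $s=\lceil\log_2q\rceil$, $k=\lfloor n^{2^{-s}}\rfloor$ and $\nu(m)=m^{1/q}\mu(m)$. The lemma gives
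\[
\nu(k)\le2H\big(\Av(x)+\sqrt k\,\big),\qquad\nu(m^2)\le2H\big(\nu(m)+m^{1/q}\big).
\]
Using the second inequality $s$ times, we find $n^{1/q}\le C_qH^{s+1}\big(\Av(x)+n^{1/(2q)}\big)$. If the second term in the bracket is the larger one, then $n^{1/(2q)}\le2C_qH^{s+1}$. Since $\Av(x)\ge\frac12$ and $H\ge1$, in either case ii) holds with constant $C_q'H^{2s+2}$. So the weak cotype $q$ constant is at most $C_q''H^{2\lceil\log_2q\rceil+2}$. The exponent recorded in \cite[Remark 1.9]{J} for general $q$ is $2q+2$.
\end{frem}

\noindent 2020 Mathematics Subject Classification: Primary 46B07; Secondary 46B09, 47B06.

\end{document}
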